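\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}

\title{Long time existence of the conical K\"ahler-Ricci flow\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Wang that the conical K\"ahler-Ricci flow along a smooth divisor exists for all time and has maximal H\"older regularity. The main step is a local estimate for flows which are merely quasi-isometric to the flat cone. It is derived from the maximum principle, the interior estimates for smooth flows, and Cauchy's formula in one variable. No Harnack inequality, Liouville theorem or integration by parts on the cone is needed.
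\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, let $D$ be a smooth divisor, and let $\beta\in(0,1)$. Assume that the twisted first Chern class $C_{1,\beta}=C_1(M)-(1-\beta)C_1[D]$ satisfies $2\pi C_{1,\beta}=\mu[\omega_0]$ for some $\mu\in\mathbb R$. Then the conical K\"ahler-Ricci flow
\begin{equation}\label{CKRF}
\frac{\partial\omega}{\partial t}=\mu\omega-Ric(\omega)+2\pi(1-\beta)[D]
\end{equation}
preserves the class $[\omega_0]$. Chen and Wang proved short time existence in \cite{CYW} and long time existence in \cite{CW}. The main theorem of \cite{CW} concerns the case in which $D$ is anticanonical, $[\omega_0]=2\pi C_1(M)$ and $\mu=\beta$. Our purpose is to give a simpler proof of it. Put $\alpha_\beta=\min\{\frac1\beta-1,1\}$. The function spaces are recalled in Section \ref{sec C11}.

\begin{thm}[Chen-Wang]\label{main}
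Let $g_0$ be an $(\alpha',\beta)$ conical K\"ahler metric in the class $[\omega_0]$, with $0<\alpha'<\alpha_\beta$. Then (\ref{CKRF}) has a solution $g(t)$, $t\in[0,+\infty)$, with $g(0)=g_0$. For every $\alpha\in(0,\alpha_\beta)$ and $0<\tau<N<\infty$,
\begin{itemize}
\item $g(t)$ is an $(\alpha,\beta)$ conical metric for each $t>0$, and these metrics form a $C^{\alpha,\frac\alpha2,\beta}[\tau,N]$-family;
\item $g(t)$ is a $C^{\alpha,\frac\alpha2,\beta}[0,N]$-family provided $g_0$ is an $(\alpha,\beta)$ metric, in particular whenever $\alpha\le\alpha'$.
\end{itemize}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.1]{CW} the second item is printed without the proviso. A family over $[0,N]$ contains $g_0$, so the proviso is necessary, and the range of exponents above is the largest for which that item can hold.
\end{rmk}

The $C^0$ and $C^{1,1}$ estimates for (\ref{CKRF}) are routine. The difficulty is the H\"older estimate of the metric along $D$, which is a local matter. Use coordinates $(z,y)\in\C\times\C^{n-1}$ with $D=\{z=0\}$. Let $\omega_\beta$ be the flat cone metric, $\nabla$ its connection, $r=|z|^\beta$, and
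\[
Q_R=\{0<r<R,\ |y|<R,\ -R^2<t\le0\}.
\]
By a \emph{$K$-flow} we mean a smooth family of K\"ahler metrics, defined off $D$, with
\begin{equation}\label{KRF}
\frac{\partial\omega}{\partial t}=-Ric(\omega),\qquad K^{-1}\omega_\beta\le\omega\le K\omega_\beta.
\end{equation}
By a \emph{model} we mean a $\nabla$-parallel $(1,1)$-form $H$ with $K^{-1}\omega_\beta\le H\le K\omega_\beta$. We write $b$ for the mixed (normal-tangential) part of $\omega$.

\begin{thm}\label{local}
Let $0<\alpha<\alpha_\beta$. There is a constant $C=C(n,\beta,K,\alpha)$ such that for every $K$-flow $\omega$ on $Q_1$ and every model $H$,
\[
r|\nabla\omega|+r^2|\partial_t\omega|+|b|\le Cr^\alpha\sup_{Q_1}|\omega-H|\qquad\text{on }Q_{1/4}.
\]
\end{thm}

\begin{rmk}
Applying Theorem \ref{local} on $Q_R$ and letting $R\to\infty$, we see that an ancient $K$-flow on $\C^n\setminus D$ is a model. The Liouville theorems of \cite{CW,CW17} are the static case. Here they are a consequence of the estimate and play no part in its proof.
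\end{rmk}

The proof in \cite{CW} is a blow-up argument. It rests on a Liouville theorem, for which weak solutions, the Dirichlet problem and a Harnack inequality are developed on the cone, and on estimates for the Poincar\'e-Lelong equation. Long time \emph{weak} flows, which satisfy only the $C^{1,1}$ bound, were constructed by Liu-Zhang \cite{LZ}, Wang \cite{Wang} and Shen \cite{Shen1}; Theorem \ref{local} applies to them wherever $D$ is smooth. The closest earlier work is Shen's H\"older estimate \cite{Shen2}, a parabolic version of Tian's third derivative estimate \cite{Tian}. Like ours, it exploits the term $-|\nabla\omega|^2$ in the evolution of the trace, and the monodromy around $D$. It proceeds through Moser iteration, a weak Harnack inequality, Gehring's lemma and comparison with a heat flow of forms. In the elliptic case, see also the Evans-Krylov theory on branched covers in \cite{GP} and the Calder\'on-Zygmund theory in \cite{CW17}.

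Our argument replaces this analysis on the cone by one barrier. In a thin tube around $D$, a bounded subsolution is controlled by its values on the wall of the tube (Lemma \ref{tube}). The wall lies in the smooth region, so all limits can be taken there. We apply this to the subsolution $\tr_H\omega+\tr_\omega H-2n$ to get some H\"older exponent, and then to tangential difference quotients to get every exponent below $\alpha_\beta$.

Several ingredients are borrowed. The subsolution is Donaldson's distance between Hermitian metrics \cite{Don85}; subharmonicity of the components of the metric is also the basis of \cite{LLZ}. The scheme of Proposition \ref{decay} is modelled on the regularity theory of harmonic maps and elliptic systems, as in \cite{Caf}. Barriers of the form $\log r$ and $r^\gamma$ occur in \cite{Jef,GP,CW}. Differentiating along $D$ and recovering the normal component from the equation follows \cite[Section 10]{CW}, and one-variable estimates on normal slices are used in \cite{GS}. The $C^{1,1}$ estimate is that of \cite{JMR,CW}, shortened by an observation of Sturm (see \cite{Rub}). As in \cite{CW}, short time existence is quoted from \cite{CYW}.

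\medskip
Organization of this article: Section \ref{sec C11} fixes notation, lists the results we quote, and proves the $C^0$ and $C^{1,1}$ estimates. Section \ref{sec long} deduces long time existence from Theorem \ref{local}. Sections \ref{sec tube}--\ref{sec boot} prove Theorem \ref{local}. Section \ref{sec initial} treats the initial time.

\section{Notations, quoted results, and the $C^0$ and $C^{1,1}$ estimates.}\label{sec C11}

We write $\Box=\partial_t-g^{i\bar j}\partial_i\partial_{\bar j}$ for the heat operator of the evolving metric. In local statements, constants $C$ depend only on $n,\beta,K$ and the exponents involved. In global statements they may also depend on the background data, $g_0$ and the time interval.

Off $D$, any branch of $w=z^\beta$ gives \emph{flat coordinates} $(w,y_2,\dots,y_n)$, in which $\omega_\beta$ is the identity matrix. Norms and distances refer to these coordinates. The ball of radius $\beta r/2$ about a point is a Euclidean ball. The matrix of $\omega$ is
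\[
G=\begin{pmatrix}a&b\\ b^*&A\end{pmatrix},\qquad a=g_{w\bar w},\quad b=(g_{w\bar l}),\quad A=(g_{k\bar l}),\qquad 2\le k,l\le n.
\]
One turn around $D$ fixes $a$ and $A$ and multiplies $b$ by $e^{-2\pi\sqrt{-1}\beta}\ne1$. Hence \emph{the parallel forms are exactly the constant matrices with $b=0$}.

For $p=(0,y_0,t_0)$, let $Q_R(p)$ be the translate of $Q_R$ by $p$. These translations and the dilations $(w,y,t)\mapsto(\lambda w,\lambda y,\lambda^2t)$, acting on the argument of $G$, preserve $K$-flows and fix the models.

\begin{Def}[\cite{Don,CYW}]
Let $\theta=\arg z$. A function is $C^{\alpha,\beta}$ if it is $C^\alpha$ in the polar coordinates $(re^{\sqrt{-1}\theta},y)$ near $D$, and in the usual sense elsewhere. A $(1,1)$-form is $C^{\alpha,\beta}$ if its \emph{polar components} $a$, $A$, $e^{\sqrt{-1}\beta\theta}b$ are $C^{\alpha,\beta}$ and $b=0$ on $D$. The parabolic version is denoted by $C^{\alpha,\frac\alpha2,\beta}$. Donaldson's space $C^{2,\alpha,\beta}$ consists of the functions $\phi$ with $\phi,\partial\phi,\ddb\phi$ in $C^{\alpha,\beta}$.

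An \emph{$(\alpha,\beta)$ metric} is a K\"ahler current $\omega_0+\ddb\phi$ with $\phi\in C^{2,\alpha,\beta}$ which is quasi-isometric to $\omega_\beta$ near $D$. A \emph{$C^{\alpha,\frac\alpha2,\beta}$-family} is a family of such metrics, with uniform bounds, for which $\ddb\phi$ and $\dot\phi$ are $C^{\alpha,\frac\alpha2,\beta}$.
\end{Def}

Besides classical parabolic theory, we quote four results.
\begin{itemize}
\item[(A)] \emph{Short time existence} \cite[Theorem 1.2]{CYW}. If $g_0$ is an $(\alpha',\beta)$ metric and $\alpha<\alpha'$, then (\ref{CKRF}) has a solution from $g_0$ which is a $C^{\alpha,\frac\alpha2,\beta}[0,T_0]$-family for some $T_0>0$. It is smooth off $D$ for $t>0$, and unique among such families of any positive exponent.
\item[(B)] \emph{The linear Schauder estimate on the flat cone} \cite{Don,GS}. If $\phi$ is bounded, $C^2$ off $D$, and $\Delta_{\omega_\beta}\phi\in C^{\alpha,\beta}$ with $\alpha<\alpha_\beta$, then $\phi\in C^{2,\alpha,\beta}$, with an interior estimate. The estimate includes all real second derivatives in which one derivative is tangential. We use (B) only to restate bounds on forms as bounds on potentials.
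\item[(C)] \emph{Smooth interior estimates} \cite[Corollary 1.2]{ShW}. A K\"ahler-Ricci flow on a Euclidean cylinder $B_1\times(-1,0]$ with $K^{-1}\le G\le K$ has each derivative bounded on $B_{1/2}\times[-\frac14,0]$ in terms of $n$, $K$ and the order.
\item[(D)] \emph{The parabolic Schwarz lemma} \cite[Theorem 2.6]{SoW}. If $\partial_t\omega=\mu\omega-Ric(\omega)$, and a fixed K\"ahler metric $\hat\omega$ has bisectional curvature at most $\kappa_0\ge0$, then pointwise $\Box\log\tr_\omega\hat\omega\le\kappa_0\tr_\omega\hat\omega-\mu$.
\end{itemize}

\begin{lem}\label{interior}
Let $\omega$ be a K\"ahler-Ricci flow on a Euclidean cylinder $B_\rho\times(-\rho^2,0]$ with $K^{-1}\le G\le K$. Then, with subscripts on $G$ denoting derivatives,
\begin{equation}\label{matrix}
\Box G=-g^{i\bar j}G_iG^{-1}G_{\bar j}.
\end{equation}
For every constant matrix $H$ and $k+l\ge1$, we have
\[
\rho^{k+2l}|\nabla^k\partial_t^lG|(0,0)\le C_{k,l}\sup|G-H|.
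\]
\end{lem}
\begin{proof}
Expand $\partial_tg_{k\bar l}=\partial_k\partial_{\bar l}\log\det G$ and use $\partial_kg_{i\bar j}=\partial_ig_{k\bar j}$; this gives (\ref{matrix}). Scale to $\rho=1$. The matrix $W=G-H$ solves the linear system $\Box W=-g^{i\bar j}G_iG^{-1}W_{\bar j}$, whose coefficients have bounded derivatives of all orders by (C). The classical interior estimates for this system give the result.
\end{proof}

Let $S$ be the defining section of $D$. Choose a Hermitian metric with $|S|\le1$ and curvature $\Theta$, and a smooth volume form $dV$ with $Ric(dV)=\mu\omega_0+(1-\beta)\Theta$. With $\omega=\omega_0+\ddb\phi$, the flow (\ref{CKRF}) becomes
\begin{equation}\label{potential}
\dot\phi=\log\frac{|S|^{2-2\beta}\omega^n}{dV}+\mu\phi.
\end{equation}

The reference metric is $\omega_D=\omega_0+\delta_0\ddb|S|^{2\beta}$, with $\delta_0>0$ small. Near a point of $D$ write $|S|^2=|z|^2e^{-\varphi}$ with $\varphi$ smooth. In one more complex variable $\zeta$, the form $\omega_0+\delta_0\ddb(|\zeta|^2e^{-\beta\varphi})$ is a smooth K\"ahler metric near $\{\zeta=0\}$. Its restriction to any branch of the graph $\zeta=z^\beta$ is $\omega_D$. Therefore $\omega_D$ is quasi-isometric to $\omega_\beta$. Since bisectional curvature decreases on complex submanifolds, that of $\omega_D$ is bounded above on $M\setminus D$ by some $\kappa_0\ge0$. This is Sturm's proof of the bound of Li-Rubinstein \cite[Appendix A]{JMR}.

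\begin{prop}\label{C11}
Suppose the solution in (A) exists on $[0,T)$ with $T<\infty$. Then $|\phi|+|\dot\phi|\le C$ and $C^{-1}\omega_D\le\omega\le C\omega_D$ on $[0,T)$.
\end{prop}
\begin{proof}
Fix $T'<T$. Let $v$ be bounded and continuous on $(M\setminus D)\times[0,T']$ and smooth for $t>0$. If $v\le m$ at $t=0$, and $\Box v\le0$ wherever $v>m$, then $v\le m$. Indeed, take $\Lambda>\sup|\tr_\omega\Theta|$ and $\eta>0$. The function $v+\eta(\log|S|^2-\Lambda t)$ attains its maximum off $D$, and is a strict subsolution wherever it exceeds $m$. So it is at most $m$, and we let $\eta\to0$.

By (\ref{potential}), $\Box(e^{-\mu t}\dot\phi)=0$. This bounds $\dot\phi$, and hence $\phi$. Next let $u=\tr_\omega\omega_D$ and $\psi=\phi-\delta_0|S|^{2\beta}$. Then $\Box\psi=\dot\phi-n+u$, so (D) gives
\[
\Box\big(\log u-(\kappa_0+1)\psi\big)\le C-u.
\]
Hence $u\le C$, that is, $\omega\ge C^{-1}\omega_D$. By (\ref{potential}) the ratio $\omega^n/\omega_D^n$ is bounded, so also $\omega\le C\omega_D$. None of these bounds depends on $T'$.
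\end{proof}

\section{H\"older estimate for the metric and long time existence.}\label{sec long}

In this section we assume Theorem \ref{local}.

\begin{proof}[Proof of Theorem \ref{main}, except for the second item]
Let $[0,T)$ be the maximal interval of existence of the solution in (A). Fix $\alpha<\alpha_\beta$ and $0<\tau<N\le T$, with $N$ finite.

\emph{Step 1: The forms $\omega(t)$ are bounded in $C^{\alpha,\frac\alpha2,\beta}$ on $[\tau,N)$.} The metrics $e^{-\mu t}\omega(t)$, as functions of the time $\int_0^te^{-\mu s}ds$, solve $\partial_t\omega=-Ric(\omega)$ off $D$. This substitution does not affect H\"older bounds on a bounded time interval. So by Proposition \ref{C11} we may regard $\omega$ as a $K$-flow in each of finitely many charts along $D$. Theorem \ref{local}, applied on cylinders $Q_R(p)$ of a fixed small radius, gives
\begin{equation}\label{gradient}
r|\nabla\omega|+r^2|\partial_t\omega|+|b|\le Cr^\alpha
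\end{equation}
near $D$, for $\tau\le t<N$. Away from $D$, Lemma \ref{interior} bounds all derivatives.

Since $|\nabla\theta|\le C/r$, (\ref{gradient}) shows that each polar component $F$ satisfies $|\nabla F|\le Cr^{\alpha-1}$ and $|\partial_tF|\le Cr^{\alpha-2}$. Take two points at a small parabolic distance $d$, and increase $r$ by $d$ at both. This changes $F$ by at most $C\int_0^ds^{\alpha-1}ds\le Cd^\alpha$. The new points are joined within $\{r\ge d\}$ by a spatial path of length at most $Cd$ and a time segment of length at most $d^2$. Along these $F$ again changes by at most $Cd^\alpha$. Finally, $b$ vanishes on $D$ by (\ref{gradient}).

\emph{Step 2: The potentials.} The smooth form $\omega_0$ is $C^{\alpha,\beta}$, and $\phi$ is bounded. So Step 1 and (B) bound $\phi(t)$ in $C^{2,\alpha,\beta}$. In particular $\phi$ is Lipschitz in space and time, and then (\ref{potential}) bounds $\dot\phi$ in $C^{\alpha,\frac\alpha2,\beta}$. Thus $g(t)$ extends to a $C^{\alpha,\frac\alpha2,\beta}[\tau,N]$-family.

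\emph{Step 3: Continuation.} If $T<\infty$, take $N=T$ and apply (A) to the $(\alpha,\beta)$ metric $g(T)$. The two solutions agree at time $T$, and so do their time derivatives $\dot\phi$, by (\ref{potential}). Together they form a H\"older family solving (\ref{potential}) beyond $T$, which is smooth off $D$ for $t>0$ by classical regularity. This contradicts maximality. Hence $T=\infty$, and Step 2 gives the first item.
\end{proof}

\section{A subsolution, and the maximum principle in a thin tube.}\label{sec tube}

Let $\omega$ be a $K$-flow. In flat coordinates, for a constant Hermitian matrix $H$ with $K^{-1}\le H\le K$, put
\begin{equation}\label{sigma}
\sigma_H=\tr(H^{-1}G)+\tr(G^{-1}H)-2n=\tr\big(H^{-1}(G-H)G^{-1}(G-H)\big).
\end{equation}
If $H$ is a model, then $\sigma_H$ is single valued around $D$.

\begin{lem}\label{subsolution}
We have $C^{-1}|G-H|^2\le\sigma_H\le C|G-H|^2$ and $\Box\sigma_H\le-C^{-1}|\nabla G|^2$.
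\end{lem}
\begin{proof}
The first assertion follows from (\ref{sigma}). By (\ref{matrix}),
\begin{align*}
\Box G^{-1}&=-G^{-1}(\Box G)G^{-1}-g^{i\bar j}G^{-1}\big(G_iG^{-1}G_{\bar j}+G_{\bar j}G^{-1}G_i\big)G^{-1}\\
&=-g^{i\bar j}G^{-1}G_{\bar j}G^{-1}G_iG^{-1}.
\end{align*}
Since $G_{\bar j}=(G_j)^*$, both $\Box G$ and $\Box G^{-1}$ are negative semidefinite, and $\tr\Box G\le-C^{-1}|\nabla G|^2$.
\end{proof}

\begin{lem}\label{tube}
Given $0<\gamma\le1$ and $L\ge0$, there is $C_0=C_0(n,K,\gamma,L)\ge1$ with the following property. Let $\omega$ be a $K$-flow on $Q_R$, $R\le1$, and let $0<\delta<1$, $m\in\mathbb R$, $E>0$. Suppose a smooth function $v$ satisfies
\[
v\le m+E\ \text{ and }\ \Box v\le LEr^{\gamma-2}\ \text{ on }Q_R,\qquad v\le m\ \text{ on }Q_R\cap\{r=\delta R\}.
\]
Then $v\le m+C_0\delta^\gamma E$ on $Q_{\delta R}$.
\end{lem}
\begin{proof}
Dilation replaces $L$ by $LR^\gamma\le L$, so we may assume $R=1$, $m=0$ and $E=1$. On the tube $Q_1\cap\{r<\delta\}$ consider
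\[
\Psi=|y|^2-t+\Lambda(\delta^\gamma-r^\gamma).
\]
Since $r=|w|$ and $r^{\gamma-2}\ge1$, we can choose $\Lambda=\Lambda(n,K,\gamma,L)$ so large that
\[
\Box\Psi\ge-1-nK+\frac{\Lambda\gamma^2}{4K}r^{\gamma-2}>Lr^{\gamma-2}.
\]
We have $\Psi\ge0$ where $r=\delta$, and $\Psi\ge1$ where $|y|=1$ or $t=-1$. As $\log r$ is pluriharmonic, $v-\Psi+\eta\log r$ is a strict subsolution for each $\eta>0$. It tends to $-\infty$ at $D$, and its upper limit on the rest of the parabolic boundary is at most $0$. So it is nonpositive. Letting $\eta\to0$ gives $v\le\Psi$, and $\Psi\le(2+\Lambda)\delta^\gamma$ on $Q_\delta$.
\end{proof}

\section{Decay of the distance to the models.}\label{sec decay}

For a $K$-flow on $Q_1$ and $0<R\le1$, set
\[
\E(R)=\min_{H}\sup_{Q_R}\sigma_H,\qquad \epsilon=\sqrt{\E(1)}\le C,
\]
where the minimum is over the compact set of models. The function $\E$ is nondecreasing.

\begin{Def}
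An exponent $\gamma\in(0,1)$ is \emph{admissible} if there is $C$ such that $\E(R)\le C\epsilon^2R^{2\gamma}$ for all $K$-flows on $Q_1$ and all $R\le1$.
\end{Def}

\begin{lem}\label{pointwise}
If $\gamma$ is admissible, then every $K$-flow on $Q_1$ satisfies
\begin{equation}\label{first}
r|\nabla G|+r^2|\nabla^2G|+r^2|\partial_tG|+|b|\le C\epsilon r^\gamma\qquad\text{on }Q_{1/4}.
\end{equation}
\end{lem}
\begin{proof}
Given $(z,y,t)\in Q_{1/4}$, let $p=(0,y,t)$. Admissibility, applied on $Q_{1/2}(p)\subset Q_1$, gives a model $H$ with $|G-H|\le C\epsilon r^\gamma$ on $Q_{2r}(p)$. This bounds $b$, because $H$ has no mixed part. For the derivatives, apply Lemma \ref{interior} with $\rho=\beta r/2$.
\end{proof}

So Theorem \ref{local} follows once every $\alpha<\alpha_\beta$ is shown to be admissible.

\begin{prop}\label{decay}
There is $\lambda=\lambda(n,\beta,K)\in(0,\frac12]$ such that $\E(\lambda)\le(1-\lambda)\E(1)$ for every $K$-flow on $Q_1$. Consequently some exponent $\gamma$ is admissible.
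\end{prop}
\begin{proof}
The second assertion follows from the first by dilation and iteration, with $\lambda^{2\gamma}=1-\lambda$. If the first fails, there are $K$-flows $G^{(j)}$, $j\ge2$, with
\begin{equation}\label{contra}
\E_j(1/j)>(1-1/j)\,\epsilon_j^2,\qquad \epsilon_j^2=\E_j(1).
\end{equation}
In particular $\epsilon_j>0$. Let $H^{(j)}$ be a model realizing $\E_j(1)$, and put
\[
W^{(j)}=\epsilon_j^{-1}(G^{(j)}-H^{(j)}),\qquad f_j=\epsilon_j^{-2}\sigma_{H^{(j)}}\le1.
\]
The tensors $W^{(j)}$ are uniformly bounded on $Q_1$. By Lemma \ref{interior} and (\ref{sigma}), after passing to a subsequence, $H^{(j)}$ converges and $G^{(j)},W^{(j)},f_j$ converge smoothly on compact subsets of $Q_1$ to limits $G,W,f$. (Recall that $Q_1$ contains the time $0$ and does not meet $D$.) By Lemma \ref{subsolution}, for the heat operator of $G$,
\begin{equation}\label{limit}
f\le1,\qquad \Box f\le-C^{-1}|\nabla W|^2.
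\end{equation}
Let $C_0$ be the constant of Lemma \ref{tube} for $\gamma=1$ and $L=0$.

\emph{Step 1: $f\equiv1$.} Let $\delta=1/(2C_0)$ and $0<R\le\frac12$. We claim that $f=1$ at some point of the compact set
\[
\{r=\delta R,\ |y|\le R,\ -R^2\le t\le0\}.
\]
Otherwise $f_j\le m$ on this set for some $m<1$ and all large $j$. Lemma \ref{tube} with $E=1-m$ then gives $f_j\le\frac{1+m}2$ on $Q_{\delta R}$, which contradicts (\ref{contra}) for large $j$. This proves the claim. The spatial slices of $Q_1$ are connected, so the classical strong maximum principle gives $f=1$ for $t\le-R^2$. Now let $R\to0$.

\emph{Step 2: A better model.} By Step 1 and (\ref{limit}), $\nabla W=0$. Dividing (\ref{matrix}) by $\epsilon_j$ and passing to the limit gives $\Box W=-g^{p\bar q}G_pG^{-1}W_{\bar q}$, so $\partial_tW=0$ too. Thus $W$ is a constant matrix. Being parallel around $D$, it is block diagonal.

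Fix a point $P_0\in Q_1$, and let $\hat H^{(j)}$ be the block diagonal part of $G^{(j)}(P_0)$. This is a model. The tensor $\epsilon_j^{-1}(G^{(j)}-\hat H^{(j)})$ equals $W^{(j)}$ minus the block diagonal part of $W^{(j)}(P_0)$. So it is uniformly bounded, and tends to $W-W=0$ on compact sets. Hence the subsolutions $v_j=\epsilon_j^{-2}\sigma_{\hat H^{(j)}}$ are bounded by a constant $E\ge1$ on $Q_1$, and tend to $0$ on compact sets.

Apply Lemma \ref{tube} with $R=\frac12$, $m=\frac14$ and $\delta=1/(4C_0E)$. For large $j$ we get $v_j\le\frac12$ on $Q_{\delta/2}$. So $\E_j(1/j)\le\frac12\epsilon_j^2$ for large $j$, contradicting (\ref{contra}).
\end{proof}

\section{Bootstrapping and proof of Theorem \ref{local}.}\label{sec boot}

Let $\omega$ be a $K$-flow on $Q_1$. Fix an admissible $\gamma$ from Proposition \ref{decay}, so that (\ref{first}) holds.

\begin{lem}\label{tangential}
On $Q_{1/8}$ we have $|\partial_yG|+|\partial_{\bar y}G|+|\partial_tG|\le C\epsilon$.
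\end{lem}
\begin{proof}
Let $V$ be a real unit vector in the $y$-space, or $-\partial_t$. For small $s>0$, define on $Q_{1/5}$
\[
\tilde G=G(\cdot+sV),\qquad U=s^{-1}(\tilde G-G),\qquad v=|U|^2=\tr U^2.
\]
The function $v$ is single valued, and bounded for each fixed $s$. Translation by $sV$ preserves $r$, so $\tilde G$ also satisfies (\ref{first}), and $v\le C\epsilon^2r^{-4}$. Subtracting the equations (\ref{matrix}) for $\tilde G$ and $G$ gives
\[
\Box U=s^{-1}(\tilde g^{i\bar j}-g^{i\bar j})\tilde G_{i\bar j}-s^{-1}\big(\tilde g^{i\bar j}\tilde G_i\tilde G^{-1}\tilde G_{\bar j}-g^{i\bar j}G_iG^{-1}G_{\bar j}\big).
\]
By (\ref{first}), $|\Box U|\le Cr^{\gamma-2}|U|+Cr^{\gamma-1}|\nabla U|$. Therefore
\[
\Box v\le2|U||\Box U|-C^{-1}|\nabla U|^2\le Lr^{\gamma-2}v,
\]
with $L$ independent of $s$.

Let $\rho=\frac15-\max\{r,|y|,\sqrt{-t}\}$ and $\mathcal N=\sup_{Q_{1/5}}\rho^4v<\infty$. We may assume $\mathcal N>0$. Choose $\delta$ with $16C_0\delta^\gamma=\frac12$, where $C_0=C_0(n,K,\gamma,L)$. Consider a point $P=(z,y,t)\in Q_{1/5}$, and put $p=(0,y,t)$ and $R=\rho(P)/2$.

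If $r(P)\ge\delta R$, then $v(P)\le C\epsilon^2(\delta R)^{-4}$. Otherwise $P\in Q_{\delta R}(p)$. On $Q_R(p)$ we have $\rho\ge R$, so $v\le E:=\mathcal NR^{-4}$ and $\Box v\le LEr^{\gamma-2}$. Lemma \ref{tube} gives
\[
v(P)\le C\epsilon^2(\delta R)^{-4}+C_0\delta^\gamma\mathcal NR^{-4}.
\]
In both cases $\rho(P)^4v(P)\le C\epsilon^2+\frac12\mathcal N$. Hence $\mathcal N\le C\epsilon^2$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $0<\alpha<\alpha_\beta$. We work on the slice $\{0<r\le\frac19,\ y=0,\ t=0\}$, which is a punctured disc $\{0<|z|\le\rho_0\}$.

\begin{clm}\label{cauchy}
If a smooth function $h$ on the slice satisfies $|h|\le C\epsilon|z|^{\beta\gamma-1}$ and $|\partial_{\bar z}h|\le C\epsilon|z|^{2\beta-2}$, then $|z|^{1-\beta}|h|\le C\epsilon r^\alpha$.
\end{clm}

To prove the claim, let $\kappa=\beta(1+\alpha)$. The condition $\alpha<\alpha_\beta$ says precisely that $\kappa<1$ and $\kappa<2\beta$. Apply the Cauchy-Pompeiu formula on annuli shrinking to the puncture. The inner boundary term tends to $0$, because $zh\to0$. So for $|z|\le\rho_0/2$,
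\[
|h(z)|\le C\epsilon+C\epsilon\int_\C\frac{|\zeta|^{\kappa-2}}{|\zeta-z|}\,dA(\zeta)\le C\epsilon|z|^{\kappa-1}.
\]
Here the integral converges since $0<\kappa<1$, and it is homogeneous of degree $\kappa-1$. For $|z|\ge\rho_0/2$ the same bound follows from the hypothesis. As $|z|^{\kappa-\beta}=r^\alpha$, the claim is proved.

The K\"ahler condition and the flow equation give
\[
\partial_wg_{k\bar l}=\partial_kg_{w\bar l},\qquad \partial_{\bar z}g_{z\bar l}=\partial_{\bar l}g_{z\bar z},\qquad \partial_{\bar z}\partial_z\log\det G=\partial_tg_{z\bar z},
\]
where $g_{z\bar z}=\beta^2|z|^{2\beta-2}a$ and $g_{z\bar l}=\beta z^{\beta-1}g_{w\bar l}$. The right hand sides are all controlled by Lemma \ref{tangential}. The first identity bounds $\partial_wA$. The other two, together with (\ref{first}), show that Claim \ref{cauchy} applies to the single valued functions $g_{z\bar l}$ and $\partial_z\log\det G$. Thus on the slice
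\[
|\partial_wA|\le C\epsilon,\qquad |b|\le C\epsilon r^\alpha,\qquad |\partial_w\log\det G|\le C\epsilon.
\]
In particular $A$ and $\det G$ have limits at the puncture, from which they differ by at most $C\epsilon r$. Since
\[
a=\frac{\det G}{\det A}+bA^{-1}b^*,
\]
the matrix $G$ has a limit $H_0$ at the puncture. This limit is a model, and $|G-H_0|\le C\epsilon r^\alpha$ on the slice.

By Lemma \ref{tangential} again, $|G-H_0|\le C\epsilon R^\alpha$ on $Q_R$ for $R\le\frac19$. So $\E(R)\le C\epsilon^2R^{2\alpha}$ for these $R$, and trivially for larger $R$. Hence $\alpha$ is admissible. Theorem \ref{local} now follows from Lemma \ref{pointwise}, because $\epsilon\le C\sup_{Q_1}|\omega-H|$ for every model $H$.
\end{proof}

\section{Regularity at the initial time.}\label{sec initial}

It remains to prove the second item of Theorem \ref{main}. For $\alpha<\alpha'$ it already follows from (A) and the first item. The argument below also reaches the exponent of $g_0$ itself.

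\begin{proof}[Proof of the second item of Theorem \ref{main}]
Let $g_0$ be an $(\alpha,\beta)$ metric. By the first item it suffices to consider small times, and as in Section \ref{sec long} we regard $\omega$ as a $K$-flow.

Let $\Omega$ be either a set $\{0<r<R,\ |y-y_0|<R\}$, $R\le1$, with centre $x_0=(0,y_0)$, or a Euclidean coordinate ball with centre $x_0$. Let $H=G(x_0,0)$, which is a model in the first case, and let $d$ be the distance to $x_0$. We have $\Box(d^2+nKt)\ge0$, so by concavity $(d^2+nKt)^\alpha$ is a supersolution. Compare a multiple of it with $\sigma_H$, adding $\eta\log r$ to $\sigma_H$ in the first case. We find that if $|G-H|\le Cd^\alpha$ at $t=0$ and on the lateral boundary off $D$, then
\begin{equation}\label{barrier}
|G-H|\le C(d+\sqrt t)^\alpha\qquad\text{on }\Omega.
\end{equation}
In particular (\ref{barrier}) holds about every $x_0\in D$, with a fixed $R$.

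Let $x$ be a point near $D$, with projection $x_0\in D$, and put $\ell=\min\{r,\sqrt t\}$. We claim that at $(x,t)$
\begin{equation}\label{weighted}
\ell|\nabla\omega|+\ell^2|\partial_t\omega|\le C\ell^\alpha,\qquad |b|\le Cr^\alpha.
\end{equation}
If $r<\sqrt t/4$, this follows from (\ref{barrier}) and Theorem \ref{local} on $Q_{\sqrt t}(x_0,t)$.

If $r\ge\sqrt t/4$, then (\ref{barrier}) gives $|b|\le Cr^\alpha$, and $|G-G(x,0)|\le Cr^\alpha$ on $B(x,\beta r/2)\times[0,t]$. At time $0$, the matrix $G$ is uniformly $C^\alpha$ on this ball, since its polar components are and $|b||\nabla\theta|\le Cr^{\alpha-1}$. So (\ref{barrier}) also holds on this ball, with centre $x$. Lemma \ref{interior} with $\rho=\beta\sqrt t/8$ now gives (\ref{weighted}). Away from $D$, the same reasoning on balls of fixed radius gives the derivative bounds in (\ref{weighted}) with $\ell=\sqrt t$.

By (\ref{weighted}), each polar component $F$ satisfies $|\nabla F|\le C\ell^{\alpha-1}$ and $|\partial_tF|\le C\ell^{\alpha-2}$. Given two points at a small parabolic distance $d$, move both along $s\mapsto(r+s,t+s^2)$, $0\le s\le d$; away from $D$, move only in time. Along these paths $\ell\ge s$, so $|dF/ds|\le Cs^{\alpha-1}$. The endpoints lie in $\{\ell\ge d\}$, and we join them as in Step 1 of Section \ref{sec long}. Thus $F$ is $C^{\alpha,\frac\alpha2,\beta}$ up to $t=0$, and Step 2 of that section gives the bounds on the potentials.
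\end{proof}

\end{document}
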